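\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

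\title[Affinely prime actions of Lie groups and lattices]
{Affinely prime actions of Lie groups and their lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Furstenberg, Glasner and Weiss proved that the action of $PSL(2,\R)$ on the projective line is affinely prime: the translates of any non-constant continuous function, together with the constants, span a dense subspace. We find all the minimal strongly proximal actions of connected Lie groups which have this property. They are characterized by an identity between the Betti numbers of a flag manifold and those of its complexification. We also show that a semisimple group of real rank $r$ has exactly $r$ nontrivial irreducible affine representations which are prime. Finally, an affinely prime flag manifold of a simple group remains affinely prime for a lattice if and only if the real rank is at least two. In particular $SL(d,\Z)$ is affinely prime on $\PP^{d-1}(\R)$ for every $d\ge3$.
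\end{abstract}

\maketitle

\section*{}

An affine representation of a group is an action on a compact convex set by affine homeomorphisms. For a connected Lie group the irreducible ones are the factors of a single representation, the action on the probability measures on its Furstenberg boundary. Furstenberg, Glasner and Weiss \cite[Theorem 2.1]{FGW} showed that for $PSL(2,\R)$ this representation has no proper nontrivial factor. In their terminology, the projective line is \emph{affinely prime}. They also announced that the real projective spaces are affinely prime for the higher special linear groups \cite[Remark 2.5]{FGW}. In this paper we settle the question for every flag manifold, both for the Lie group and, when that group is simple, for each of its lattices. The answer is a short list which depends on parity. For example, the real quadric of $SO(p,q)$, $p,q\ge2$, is affinely prime exactly when $p$ and $q$ are both odd.

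In the first section we translate questions about affine factors into questions about invariant spaces of functions. In the second we attach to a flag manifold $X$ a hypersurface $D$ in its complexification. We show that, apart from the circle, $X$ is affinely prime exactly when $D$ is a rational homology manifold. Counting the components of $D$, we find that a semisimple group of real rank $r$ has exactly $r$ prime irreducible affine representations (Theorem \ref{count}). The third section contains the classification (Theorem \ref{main}). In the last section we show that a lattice in a simple group is affinely prime on a flag manifold if and only if the group is affinely prime there and has real rank at least two (Theorem \ref{lattice}).

The space of functions on $X$ is a degenerate principal series representation, and the composition series of many such representations have been computed. See \cite{JW,NR} for groups of rank one, \cite{HT} for quadrics, \cite{HL,Go} for real and complex Grassmannians, and \cite{MS} for a class of symmetric $R$-spaces. Several entries of our list, and several exclusions from it, can be read off from these works, and we claim no novelty for those cases. We have not found in the literature the complete list, its description by Betti numbers, Theorem \ref{count}, or the results on higher rank lattices. The use of singularities of orbit closures to study composition series goes back to Kazhdan and Lusztig, and for real groups to Lusztig and Vogan \cite{LV}. The relation between the local cohomology module of a hypersurface and its links is also known; see \cite{To}.

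For lattices the closest earlier result is the theorem of Dani \cite{Da}, which describes the closed invariant \emph{subalgebras} of $C(X)$; a recent noncommutative version is in \cite{HLB}. Here we deal with arbitrary closed invariant subspaces. Our argument adapts the contraction method of Margulis' factor theorem \cite[Chapter IV]{Ma}. An analogue for unitary representations is due to Cowling and Steger \cite{CS}.

\section{Affine factors and invariant subspaces}

We follow the terminology of \cite{FGW}. A dynamical system $(X,H)$ is a continuous action of a group $H$ on a compact metric space. We write $C(X)$ for the real continuous functions and $M(X)$ for the probability measures on $X$. An \emph{affine system} is a continuous affine action on a compact convex metrizable set. It is \emph{irreducible} if it has no proper nonempty closed convex invariant subset. It is \emph{affinely prime} if every affine equivariant map of it onto a system with more than one point is injective. The system $(X,H)$ is called affinely prime when $(M(X),H)$ is.

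\begin{defn}
An \emph{$H$-subspace} of $C(X)$ is a closed $H$-invariant linear subspace containing the constants. It is \emph{nontrivial} if it contains a non-constant function. It is \emph{minimal} if it is nontrivial and contains no smaller nontrivial $H$-subspace.
\end{defn}

For an $H$-subspace $V$ let $S(V)$ be the image of $M(X)$ in $V^*$ under restriction. The next lemma is a mild extension of \cite[Proposition 1.9]{FGW}.

\begin{lem}\label{dict}
The assignment $V\mapsto S(V)$ is a bijection between $H$-subspaces and affine factors of $M(X)$, the latter taken up to isomorphism over $M(X)$. The factors of $S(V)$ correspond to the $H$-subspaces contained in $V$. In particular, a nontrivial $S(V)$ is affinely prime if and only if $V$ is minimal, and a nontrivial $X$ is affinely prime if and only if $C(X)$ is minimal.
\end{lem}

\begin{proof}
Let $\pi:M(X)\to Q$ be an affine factor. The map $F\mapsto (x\mapsto F(\pi\delta_x))$ is an isometry from the continuous affine functions on $Q$ onto an $H$-subspace $V$. Two measures have the same image under $\pi$ exactly when they agree on $V$, so $Q\cong S(V)$. A signed measure which annihilates the constants is a multiple of a difference of two probability measures. Hence the fibres of $M(X)\to S(V)$ determine the annihilator of $V$, and with it $V$. The same observation gives the statement on inclusions.
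\end{proof}

From now on $G$ is a connected semisimple Lie group with trivial centre and no compact factors. We write $\fg$ for its Lie algebra, $r$ for its real rank, $K$ for a maximal compact subgroup and $P_0$ for a minimal parabolic subgroup. The \emph{flag manifolds} of $G$ are the spaces $G/P$ with $P_0\subset P\ne G$, where $P$ is parabolic. They are the nontrivial factors of $G/P_0$.

By \cite{Fu} (see also \cite{Gl}), $G/P_0$ is the universal minimal strongly proximal $G$-system. Every irreducible affine $G$-system is a factor of the irreducible system $M(G/P_0)$, by a unique map \cite[Corollary 1.7]{FGW}. So the isomorphism classes of irreducible affine $G$-systems correspond bijectively to the $G$-subspaces of $C(G/P_0)$.

This covers all connected Lie groups. Indeed, the amenable radical of such a group acts trivially on every irreducible affine system, since its fixed points form a subsystem. The quotient by the amenable radical is a group $G$ as above.

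If $G/P$ is affinely prime then $P$ is a maximal parabolic subgroup, because for $P\subsetneq P'\ne G$ the space $C(G/P')$ is a proper nontrivial $G$-subspace. A maximal parabolic subgroup contains all the simple factors of $G$ but one. Thus the classification reduces to simple $G$ and maximal $P$.

\section{The complexification of a flag manifold}

Let $X=G/P$ be a flag manifold of dimension $n$. Let $\bG$ be the adjoint group of $\fg_\C$, and let $\bP,\bK\subset\bG$ be the complexifications of $P$ and $K$. The group $\bK$ is connected. The variety $Z=\bG/\bP$ is smooth and projective, of complex dimension $n$. It contains $X$ as its real locus with respect to the complex conjugation $\sigma$.

The group $K$ is transitive on $X$. The algebraic subgroup $\bK\cap\bP$ of $\bK$ is $\sigma$-stable, so by the polar decomposition it is the complexification of $K\cap P$. Therefore the orbit
$$
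U=\bK/(\bK\cap\bP)\subset Z
$$
is the complexification of the compact homogeneous space $X$. It is an affine variety of dimension $n$, hence open in $Z$, and it retracts by deformation onto $X$. Restriction identifies the regular functions $\cO(U)$ with the $K$-finite complex functions on $X$. Under this identification complex conjugation is given by $\bar f(z)=\overline{f(\sigma z)}$. Put
$$
D=Z\setminus U,\qquad \cN=\cO(U)/\C .
$$
Since $U$ is affine, $D$ is a nonempty hypersurface. It is invariant under $\sigma$, and each of its irreducible components is invariant under $\bK$. The Lie algebra $\fg_\C$ acts on $\cO(U)$ and on $\cN$ by differentiation.

Cohomology is taken with complex coefficients, and $b_j$ denotes the $j$-th Betti number. As $U$ is smooth and affine, $H^i_c(U)=0$ for $i<n$. Hence
\begin{equation}\label{lef}
H^i(Z)\to H^i(D)\ \text{ is an isomorphism for } i\le n-2 .
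\end{equation}
In particular $D$ is connected when $n\ge2$.

\begin{lem}\label{hc}
The $G$-subspaces of $C(X)$ correspond bijectively, preserving inclusion, to the $\fg_\C$-submodules of $\cN$ which are stable under conjugation.
\end{lem}

\begin{proof}
This is a case of a classical theorem of Harish-Chandra. If $V$ is a $G$-subspace, then $(V\otimes\C)\cap\cO(U)$ is a conjugation-stable submodule containing the constants, and it is dense in $V\otimes\C$.

Conversely, let $V'\subset\cO(U)$ be such a submodule. Let $f\in V'$ and let $\mu$ be a measure annihilating $V'$. The function $g\mapsto\int f(gx)\,d\mu(x)$ is real analytic and all its derivatives vanish at the identity, so it is zero. Thus the closure of $V'$ is $G$-invariant. The $K$-isotypic components of $\cO(U)$ are finite dimensional, so the $K$-finite part of this closure is $V'$.
\end{proof}

A complex variety $Y$ of pure dimension $m$ is \emph{rationally smooth} if, for each $y\in Y$, the space $H^*(Y,Y\setminus\{y\};\Q)$ is one-dimensional and lies in degree $2m$. This condition is local in the classical topology. It passes to products, and it holds for $Y$ if and only if it holds for the product of $Y$ with a manifold. A connected rationally smooth variety is irreducible.

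We use the following results, in which $j:U\to Z$ is the inclusion.

\begin{enumerate}
\item[(A)] Taking global sections is an equivalence from the quasi-coherent $\mathcal D_Z$-modules to the modules over $H^0(Z,\mathcal D_Z)$. The enveloping algebra of $\fg_\C$ maps onto $H^0(Z,\mathcal D_Z)$. See \cite{BB,BoBr}.
\item[(B)] The solution functor, shifted by $n$, is an exact anti-equivalence from regular holonomic $\mathcal D_Z$-modules to perverse sheaves, and it preserves supports. It takes the inclusion $\cO_Z\to j_*\cO_U$ to the natural map $j_!\C_U[n]\to\C_Z[n]$. See \cite[Chapter 7]{HTT}.
\item[(C)] Perverse sheaves have finite length. The simple ones are the intersection complexes $IC(Y,\mathcal L)$, with $Y$ an irreducible subvariety and $\mathcal L$ an irreducible local system on a smooth dense open subset of $Y$. The lowest cohomology sheaf of $IC(Y,\mathcal L)$ lies in degree $-\dim Y$ and is the direct image of $\mathcal L$. See \cite{BBD}.
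\item[(D)] An irreducible variety $Y$ is rationally smooth if and only if $IC(Y)\cong\C_Y[\dim Y]$ \cite{BM}. If such a $Y$ is projective, then $H^*(Y)$ satisfies Poincar\'e duality and the hard Lefschetz theorem \cite{BBD}.
\end{enumerate}

By (A), the submodules of $\cN$ correspond to those of the $\mathcal D_Z$-module $j_*\cO_U/\cO_Z$. By (B), the latter module corresponds to the kernel of $j_!\C_U[n]\to\C_Z[n]$, which is $\C_D[n-1]$. So
\begin{equation}\label{rh}
\text{submodules of }\cN\ \longleftrightarrow\ \text{perverse quotients of }\C_D[n-1].
\end{equation}

\begin{lem}\label{socle}
Let $D_1,\dots,D_s$ be the irreducible components of $D$. The module $\cN$ has finite length and exactly $s$ simple submodules $\cN_1,\dots,\cN_s$, where $\cN_i$ corresponds to $IC(D_i)$. If $\sigma D_i=D_k$ then $\overline{\cN_i}=\cN_k$.

Consequently, every nontrivial $G$-subspace of $C(X)$ contains a minimal one, and the minimal ones correspond bijectively to the $\sigma$-orbits in $\{D_1,\dots,D_s\}$.
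\end{lem}

\begin{proof}
Finite length follows from (C). For $Y\subset D$ we have
$$
\operatorname{Hom}\big(\C_D[n-1],IC(Y,\mathcal L)\big)=H^{1-n}\big(D,IC(Y,\mathcal L)\big).
$$
By (C) this vanishes if $\dim Y<n-1$, and it is the space of global sections of $\mathcal L$ if $\dim Y=n-1$. So the simple quotients of $\C_D[n-1]$ are the $IC(D_i)$, each occurring once. Now apply \eqref{rh}.

The support of the class of $f\in\cO(U)$ in $j_*\cO_U/\cO_Z$ is the polar set of $f$. Hence the nonzero elements of $\cN_i$ have polar set $D_i$, and those of the simple submodule $\overline{\cN_i}$ have polar set $\sigma D_i$. This identifies $\overline{\cN_i}$. Every nonzero conjugation-stable submodule contains some $\cN_i+\overline{\cN_i}$, and these sums are minimal. Lemma \ref{hc} gives the last assertion.
\end{proof}

\begin{prop}\label{crit}
If $n\ge2$, then $(X,G)$ is affinely prime if and only if $D$ is rationally smooth.
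\end{prop}

\begin{proof}
Suppose that $D$ is rationally smooth. Being connected, it is irreducible, and $\C_D[n-1]$ is simple by (D). Then $\cN$ is simple, and $X$ is affinely prime by Lemmas \ref{dict} and \ref{hc}.

Conversely, suppose that $X$ is affinely prime. The submodule $\cN_1\oplus\dots\oplus\cN_s$ is nonzero and stable under conjugation, so it equals $\cN$. Hence $\C_D[n-1]\cong\bigoplus_i IC(D_i)$. The endomorphism ring of $\C_D$ is $H^0(D)=\C$, so $s=1$. By (D), $D$ is rationally smooth.
\end{proof}

The uniqueness of the nontrivial irreducible affine representation of $PSL(2,\R)$ has the following counterpart for an arbitrary $G$.

\begin{thm}\label{count}
Up to isomorphism, $G$ has exactly $r$ nontrivial irreducible affine systems which are affinely prime. Each of the $r$ maximal parabolic subgroups $P\supset P_0$ contributes one of them, as a factor of $M(G/P)$. Every nontrivial irreducible affine $G$-system maps onto at least one of them.
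\end{thm}

\begin{proof}
Take $X=G/P_0$. By Section 1 and Lemma \ref{socle}, the last assertion holds, and it remains to count the minimal $G$-subspaces of $C(X)$.

For each maximal $P\supset P_0$, the subspace $C(G/P)$ contains a minimal one. Two distinct maximal parabolic subgroups generate $G$, so the corresponding subspaces meet only in the constants. This gives at least $r$ minimal $G$-subspaces.

For the opposite inequality, let $\Delta_1,\dots,\Delta_t$ be the divisors obtained by summing the components of $D$ over the $\sigma$-orbits. The space $\operatorname{Pic}(Z)\otimes\Q$ is the space of rational characters of $\bP_0$. Its $\sigma$-invariant part is spanned by the characters defined over $\R$, and has dimension $r$. So it suffices to show that the classes of the $\Delta_i$ are linearly independent.

Suppose that $\sum c_i\Delta_i$, with $c_i\in\Z$, is the divisor of a rational function $f$. This divisor is $\bK$-invariant, so $f(kz)=\psi(k)f(z)$ for a character $\psi$ of $\bK$. Since $|\psi|=1$ on $K$, the function $f\bar f$ is constant on $X$, and hence on $U$. Its divisor is $2\sum c_i\Delta_i$, so all the $c_i$ vanish. Thus $t\le r$.
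\end{proof}

\section{The affinely prime flag manifolds}

\begin{thm}\label{main}
Let $G$ be simple, let $P$ be a maximal parabolic subgroup, and let $X=G/P$ have dimension $n$ and complexification $Z$. The following are equivalent.
\begin{enumerate}
\item[(a)] The system $(X,G)$ is affinely prime.
\item[(b)] $b_j(X)=b_j(Z)-b_{j-2}(Z)$ for all $0\le j<n$.
\item[(c)] Up to an automorphism of $G$, the system appears in the following table, where groups are named up to local isomorphism.
\end{enumerate}
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\hline
 & $G$ & $X$\\
\hline
1 & $SO(p,1)$, $p\ge2$ & the sphere $S^{p-1}$\\
2 & $SL(d,\F)$, $d\ge3$, $\F=\R,\C,\HH$ & $\PP^{d-1}(\F)$\\
3 & $Sp(2d,\F)$, $d\ge2$, $\F=\R,\C$ & $\PP^{2d-1}(\F)$\\
4 & $SL(d,\R)$, $d\ge4$ & the Grassmannian $Gr_2(\R^d)$\\
5 & $SO(p,q)$, $p,q\ge3$ both odd & the isotropic lines in $\R^{p,q}$\\
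6 & $SO(2d+1,\C)$, $d\ge2$ & the isotropic lines in $\C^{2d+1}$\\
7 & $G_2(\C)$ & $G/P$, for either maximal $P$\\
8 & $E_{6(-26)}$, $E_{6(6)}$ & the $16$-dimensional flag manifold\\
\hline
\end{tabular}
\end{center}
\end{thm}

If $n=1$ then $G=PSL(2,\R)$, conditions (b) and (c) hold, and (a) is \cite[Theorem 2.1]{FGW}. We therefore assume that $n\ge2$. We begin with a well-known lemma.

\begin{lem}\label{proj}
Let $Y$ be a flag variety of a simple complex group, of complex dimension $m\ge 1$. Then $b_{2j}(Y)=1$ for all $0\le j\le m$ if and only if $Y$ is one of the following: a projective space under a group of type $\mathsf A$ or $\mathsf C$, an odd-dimensional quadric under a group of type $\mathsf B$, or one of the two five-dimensional flag varieties of $G_2$.
\end{lem}

\begin{proof}
The number $b_{2j}(Y)$ counts the elements of length $j$ in the Weyl group which are shortest in their coset. For the listed varieties there is one of each length.

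Conversely, $b_2=1$ means that the parabolic subgroup is maximal, attached to a simple root $\alpha_1$. The nontrivial shortest representatives are then the elements all of whose reduced words end in the reflection $s_1$. If $\alpha_1,\dots,\alpha_k$ is a path in the Dynkin diagram, then $s_k\cdots s_1$ has only one reduced word and is such an element. So at most one path of each length starts at $\alpha_1$. Hence the diagram is a chain with $\alpha_1$ at one end.

If $\alpha_k$ and $\alpha_{k+1}$ are joined by a multiple bond, then $s_ks_{k+1}s_k\cdots s_1$ also has only one reduced word. Its length is $k+2$, so there is no root $\alpha_{k+2}$. Thus a multiple bond can only be the last one, which leaves the stated cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm (a)} $\Rightarrow$ {\rm (b)}]
By Proposition \ref{crit}, $D$ is irreducible and rationally smooth. Let $\omega\in H^2(Z)$ be an ample class. For $k\ge1$, multiplication by $\omega^k$ maps $H^{n-1-k}(D)$ onto $H^{n-1+k}(D)$, by (D). Together with \eqref{lef}, this shows that $H^i(Z)\to H^i(D)$ is onto for $i\ge n$. So for $0\le j<n$ the sequence
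$$
0\to H^{2n-j}_c(U)\to H^{2n-j}(Z)\to H^{2n-j}(D)\to0
$$
is exact. Poincar\'e duality on $U$, $Z$ and $D$ gives $b_j(U)=b_j(Z)-b_{j-2}(D)$. Finally $b_j(U)=b_j(X)$, and $b_{j-2}(D)=b_{j-2}(Z)$ by \eqref{lef}.
\end{proof}

\begin{proof}[Proof of {\rm (b)} $\Rightarrow$ {\rm (c)}]
Suppose first that $G$ is a complex group. Then $n=2m$ and $Z\cong X\times\bar X$. With $\pi(t)=\sum_j b_{2j}(X)t^j$, condition (b) reads
$$
\pi(t)\equiv(1-t)\pi(t)^2 \pmod{t^m}.
$$
Hence $(1-t)\pi(t)\equiv1\pmod{t^m}$, and so $\pi(t)=1+t+\dots+t^m$. By Lemma \ref{proj} the system is in row 2, 3, 6 or 7, or it is $SL(2,\C)$ acting on $S^2$, which is in row 1.

Now suppose that $\bG$ is simple. We use the classification of real forms \cite[Chapter VI and Appendix C]{Kn}. Since $Z$ has no odd cohomology, (b) implies that $b_j(X)=0$ for odd $j<n$. We distinguish two cases according to the Euler characteristic $\chi(X)$.

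\smallskip
{\bf Case 1:} $\chi(X)=0$.

As $b_0(X)=1$ and $b_n(X)\le1$, the number $n$ is odd and $b_j(X)=0$ for $0<j<n$. By (b) and Poincar\'e duality, $b_{2j}(Z)=1$ for all $0\le j\le n$. So Lemma \ref{proj} applies to $Z$.

If $Z$ is a projective space, then $\bP$ is defined over $\R$ only for the split form. This gives $SL(d,\R)$ or $Sp(2d,\R)$, as in rows 2 and 3.

If $Z$ is a quadric, then $G$ is locally $SO(p,q)$ with $p$ even and $q$ odd, and $X=(S^{p-1}\times S^{q-1})/\pm1$. The antipodal map preserves the orientation of $S^{p-1}$, so $b_{p-1}(X)\ne0$. This forces $p-1=n$, that is $q=1$, which is row 1.

If $G$ is the split form of $G_2$, then $n=5$, $K\cong SO(4)$, and $K\cap P$ is one-dimensional. Consider the spectral sequence of the fibration $K\to X\to B(K\cap P)$, whose monodromy is trivial because $K$ is connected. We have $b_1(K)=b_2(K)=0$ and $b_3(K)=2$, while $b_4(B(K\cap P))\le1$. So a nonzero class in $H^3(K)$ survives and $b_3(X)\ne0$. This case is excluded.

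\smallskip
{\bf Case 2:} $\chi(X)\ne0$.

By the Hopf--Samelson theorem, $K\cap P$ has the same rank as $K$. The group $K\cap P$ lies in a Levi subgroup of $P$, and therefore commutes with a nontrivial split torus. Hence the rank of $K$ is smaller than that of $\bG$. The real forms with this property are $SL(d,\R)$ with $d\ge3$, $SL(d,\HH)$, $SO(p,q)$ with $p,q$ odd, $E_{6(6)}$ and $E_{6(-26)}$. We take them in turn, recalling that $b_6-b_4=3-2=1$ for the Grassmannian $Gr_k(\C^d)$ whenever $3\le k\le d-3$.

For $SL(d,\R)$ we have $X=Gr_k(\R^d)$, and we may assume $k\le d/2$. As $\chi(X)\neq0$, the cohomology of $X$ is generated by Pontryagin classes \cite{Bo}, so $b_6(X)=0$. If $k\ge3$, then $n\ge9$ and (b) fails for $j=6$. So $k\le2$, as in rows 2 and 4.

For $SL(d,\HH)$ we have $X=Gr_k(\HH^d)$ with $k\le d/2$, and $Z=Gr_{2k}(\C^{2d})$. Again $b_6(X)=0$, and (b) fails if $k\ge2$. So $k=1$, which is row 2, or row 1 when $d=2$.

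For $SO(p,q)$ with $p,q$ odd, $P$ is the stabilizer of an isotropic $k$-plane. The Lie algebra of $K\cap P$ is $\so(k)\oplus\so(p-k)\oplus\so(q-k)$. Its rank is smaller than that of $K$ by $\lfloor k/2\rfloor$. So $k=1$, as in rows 1 and 5.

For $E_{6(6)}$ the rank of $K$ is $4$. The semisimple part of a Levi subalgebra of $P$ is one of
$$
\so(5,5),\quad \fsl_6(\R),\quad \fsl_5(\R)\oplus\fsl_2(\R),\quad \fsl_3(\R)\oplus\fsl_3(\R)\oplus\fsl_2(\R).
$$
The corresponding ranks of $K\cap P$ are $4,3,3,3$. Only the first is possible, and it is in row 8. Finally, both maximal parabolic subgroups of $E_{6(-26)}$ give the system in row 8.
\end{proof}

\begin{proof}[Proof of {\rm (c)} $\Rightarrow$ {\rm (a)}]
By Proposition \ref{crit} we must show that $D$ is rationally smooth in each case. Let
$$
\cC_p=\{x\in\C^p:\ x\cdot x=0\}.
$$
This cone is rationally smooth when $p$ is odd. Indeed $\cC_1$ is a point. For odd $p\ge3$ the only singular point is the vertex, and its link is the Stiefel manifold of orthonormal pairs in $\R^p$, which is a rational homology sphere.

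\smallskip
(i) \emph{The complex groups.} Here $\bK\cong G$ acts diagonally on $Z\cong G/P\times G/P^-$, where $P^-$ is opposite to $P$. The projection to the second factor makes $D$ a locally trivial bundle. Its fibre $Y$ is the complement of the open Bruhat cell in $G/P$. By Lemma \ref{proj} there is one cell in each dimension, so $Y$ is a Schubert variety with Poincar\'e polynomial $1+t+\dots+t^{m-1}$, where $m=\dim_\C G/P$.

The preimage of $Y$ in $G/P_0$ is a Schubert variety, fibred over $Y$ with fibre $P/P_0$. Its Poincar\'e polynomial is therefore a product of two palindromic polynomials. By the theorem of Carrell and Peterson \cite{Ca}, a Schubert variety in $G/P_0$ is rationally smooth if and only if its Poincar\'e polynomial is palindromic. Hence $Y$, and with it $D$, is rationally smooth.

\smallskip
(ii) \emph{The real and quaternionic projective spaces.} For $SL(d,\R)$, the group $SO(d,\C)$ is transitive on the non-isotropic lines, so $D$ is a smooth quadric. For $Sp(2d,\R)$, the group $\bK$ acts as $GL(d,\C)$ on $\PP(\C^d\oplus(\C^d)^*)$, and $D$ is the smooth quadric $\{[v:\xi]:\xi(v)=0\}$. For $SL(d,\HH)$, the group $Sp(2d,\C)$ has two orbits on $Gr_2(\C^{2d})$ by Witt's theorem. So $D$ is the smooth variety of isotropic planes.

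\smallskip
(iii) \emph{The real quadrics (rows 1 and 5).} We have
$$
Z=\{[x:y]\in\PP(\C^p\oplus\C^q):\ x\cdot x=y\cdot y\},
$$
and $SO(p,\C)\times SO(q,\C)$ is transitive on the set where $x\cdot x\ne0$. So $D$ is the base of the $\C^*$-bundle $(\cC_p\times\cC_q)\setminus\{0\}$. It is smooth if $q=1$, and it is rationally smooth if $p$ and $q$ are odd.

\smallskip
(iv) \emph{The Grassmannian of planes.} The group $SO(d,\C)$ is transitive on the nondegenerate planes in $\C^d$, so $D$ consists of the degenerate ones. The linearly independent pairs $(v,w)$ form a locally trivial bundle over $Z$. On these pairs the map $(v,w)\mapsto(v\cdot v,\,v\cdot w,\,w\cdot w)$ is a submersion to $\C^3$. The pairs lying over $D$ form the preimage of the cone $\{(a,b,c):ac=b^2\}\cong\cC_3$. So $D$ is rationally smooth.

\smallskip
In the two remaining cases $Z$ is the closed orbit in $\PP(E)$, where $E$ is a $27$-dimensional irreducible module of type $E_6$, and $\dim Z=16$. The restrictions of $E$ and $\fg_\C$ to $\bK$ used below can be found in \cite{MP}. Recall that the closed $\bK$-orbits in $\PP(E)$ are the orbits of highest weight lines.

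\smallskip
(v) \emph{The group $E_{6(-26)}$.} Here $\bK$ is of type $F_4$, and $E$ is the sum of a trivial module and the $26$-dimensional one. So $\bK$ has two closed orbits in $\PP(E)$: a fixed point, and an orbit $Y$ of dimension $15$. The fixed point is not in $Z$. Otherwise the reductive group $\bK$, of dimension $52$, would embed in a Levi subgroup of $\bP$, of dimension $46$. Each component of $D$ is closed, invariant and of dimension $15$. It contains a closed orbit, and therefore equals $Y$. So $D=Y$ is smooth.

\smallskip
(vi) \emph{The group $E_{6(6)}$.} Here $\bK$ is covered by $Sp(W)$, with $W=\C^8$, and
$$
E=\Lambda^2_0W,\qquad \fk_\C=S^2W,\qquad \fg_\C=S^2W\oplus\Lambda^4_0W,
$$
where $\Lambda_0$ denotes the primitive part. There is only one closed $\bK$-orbit in $\PP(E)$. It is the $11$-dimensional orbit of $z=[v]$, where $v$ spans $\Lambda^2W_1$ for an isotropic plane $W_1$. Thus $z\in D$, and every $\bK$-orbit in $Z$ meets every neighbourhood of $z$. It suffices to prove that $D$ is rationally smooth near $z$.

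Write $W=W_1\oplus W_0\oplus W_{-1}$, where $W_{-1}$ is an isotropic plane dual to $W_1$, and $W_0$ is orthogonal to both. Let $t\in\C^*$ act on $W_i$ by $t^i$. This grades $E$ and $\fg_\C$, with degrees between $-2$ and $2$. The group $R=\C^*\times Sp(W_0)$ fixes $z$. We have $E^{(2)}=\C v$ and $E^{(1)}=W_1\otimes W_0$. As an $Sp(W_0)$-module, $E^{(0)}$ is the sum of the five-dimensional module $\Lambda_0^2W_0$ and four trivial ones.

The space $\fg_\C v$ has dimension $17$, and by the bound on the degrees it lies in $E^{(2)}\oplus E^{(1)}\oplus E^{(0)}$. The space $\fk_\C v$ is the sum of $E^{(2)}$, $E^{(1)}$ and $(S^2W_{-1})v$. The last summand consists of three trivial modules in $E^{(0)}$. So $\fg_\C v/\fk_\C v$ is a five-dimensional submodule of $\Lambda_0^2W_0\oplus\C$, and hence equals $\Lambda^2_0W_0$. The normal space to $\bK z$ in $Z$ at $z$ is $\operatorname{Hom}(\C v,\fg_\C v/\fk_\C v)$. We conclude that $R$ acts on it as the group $\C^*\cdot SO(5,\C)$ acts on $\C^5$.

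Let $\fg_z\subset\fg_\C$ be the stabilizer of $z$, and choose an $R$-invariant complement $\fs$ to $\fk_\C+\fg_z$ in $\fg_\C$. Then $\fs$ is isomorphic to the normal space, and the map
$$
\Psi:\bK\times\fs\to Z,\qquad \Psi(k,\xi)=k\exp(\xi)z,
$$
is a submersion at $(e,0)$. We have $\Psi^{-1}(D)=\bK\times T$, where $T\subset\fs$ is $R$-invariant and is, near $0$, a hypersurface through $0$. The $R$-orbits in $\fs\cong\C^5$ are $\{0\}$, $\cC_5\setminus\{0\}$ and the complement of $\cC_5$. Hence $T=\cC_5$, and $D$ is rationally smooth near $z$.
\end{proof}

Combining Theorem \ref{main} with the reductions of Section 1, we obtain:

\begin{cor}
A nontrivial minimal strongly proximal system of a connected Lie group is affinely prime if and only if, after dividing by the kernel of the action, it appears in the table.
\end{cor}

The groups of real rank one in the table are those of row 1. This gives the following statement, which can also be deduced from \cite{JW}.

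\begin{cor}
A connected Lie group has exactly one nontrivial irreducible affine system if and only if its quotient by the amenable radical is locally isomorphic to $SO(p,1)$ for some $p\ge2$.
\end{cor}

\section{Lattices and the linear Stone-Weierstrass property}

In this section $G$ is simple and $\Gamma\subset G$ is a lattice, not necessarily cocompact.

\begin{thm}\label{sub}
Suppose that $r\ge2$, and let $X$ be any flag manifold of $G$. Then every nontrivial $\Gamma$-subspace of $C(X)$ contains a nontrivial $G$-subspace.
\end{thm}

\begin{proof}
Since $C(X)\subset C(G/P_0)$, we may assume that $X=G/P_0$, with base point $x_0$. Let $V$ be a $\Gamma$-subspace and let $f\in V$ be non-constant.

For a simple restricted root $\alpha$, let $P_\alpha\supset P_0$ be the parabolic subgroup whose Levi subgroup $L_\alpha$ has $\alpha$ as its only simple root. The groups $P_\alpha$ generate $G$, so the function $g\mapsto f(gx_0)$ cannot be right invariant under all of them. We may therefore fix $\alpha$ and $b\in G$ such that $f$ is not constant on $bY$, where
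$$
Y=P_\alpha x_0=L_\alpha x_0 .
$$

Let $N^-$ be the unipotent radical of the parabolic subgroup opposite to $P_\alpha$. The map $(u,y)\mapsto uy$ is a diffeomorphism of $N^-\times Y$ onto an open set $\Omega\subset X$ of full Lebesgue measure. Define $\rho:\Omega\to Y$ by $\rho(uy)=y$. As $r\ge2$, we have $P_\alpha\neq G$. So there is an element $a\ne e$ in the split centre of $L_\alpha$ with $a^kua^{-k}\to e$ for all $u\in N^-$. This element fixes $Y$ pointwise. Hence
\begin{equation}\label{contract}
\lim_{k\to\infty}a^kx=\rho(x)\qquad\text{for every }x\in\Omega .
\end{equation}

For each $x\in X$ we have $gx\in\Omega$ for almost every $g\in G$. So for $h\in C_c(G)$ we can define
$$
F_h(x)=\int_G h(g)\,f\big(b\rho(gx)\big)\,dg .
$$
For $s\in G$ we have $F_h(sx)=F_{h_s}(x)$, where $h_s(g)=h(gs^{-1})$. Thus the functions $F_h$ form a $G$-invariant linear space. Moreover
$$
|F_h(sx)-F_h(x)|\le\|f\|_\infty\|h_s-h\|_1,
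$$
and $G$ is transitive on $X$, so each $F_h$ is continuous. When $h$ runs through an approximate identity, $F_h(y)\to f(by)$ for every $y\in Y$. Hence some $F_h$ is not constant. It remains to prove that all the $F_h$ belong to $V$.

Let $\mu$ be a signed measure which annihilates $V$. Almost every $g\in G$ has the following two properties:
\begin{enumerate}
\item $gx\in\Omega$ for $|\mu|$-almost every $x$;
\item the sequence $a^kg\Gamma$, $k\ge1$, visits every nonempty open subset of $G/\Gamma$ infinitely often.
\end{enumerate}
The first follows from Fubini's theorem. The second follows from Moore's theorem, by which an element generating an unbounded subgroup of $G$ acts ergodically on $G/\Gamma$ \cite[Theorem 2.2.6]{Zi}.

Fix such a $g$. By (2) there are $k_i\to\infty$, $\gamma_i\in\Gamma$ and $c_i\to b^{-1}$ with $a^{k_i}g=c_i\gamma_i$. By (1) and \eqref{contract},
$$
\gamma_ix=c_i^{-1}a^{k_i}gx\longrightarrow b\rho(gx)\qquad\text{for $|\mu|$-almost every }x .
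$$
Since $f\circ\gamma_i\in V$, bounded convergence gives
$$
\int_X f\big(b\rho(gx)\big)\,d\mu(x)=\lim_i\int_X f(\gamma_ix)\,d\mu(x)=0 .
$$
Integrating against $h(g)\,dg$, we get $\int F_h\,d\mu=0$. By the Hahn--Banach theorem $F_h\in V$. The closed span of the functions $F_h$ and the constants is the required $G$-subspace.
\end{proof}

\begin{thm}\label{lattice}
Let $X$ be a flag manifold of $G$. The system $(X,\Gamma)$ is affinely prime if and only if $(X,G)$ appears in one of the rows 2--8 of the table in Theorem \ref{main}.
\end{thm}

\begin{proof}
In rows 2--8 we have $r\ge2$. By Theorem \ref{sub}, a nontrivial $\Gamma$-subspace contains a nontrivial $G$-subspace, and by Theorem \ref{main} the latter is $C(X)$.

Conversely, if $(X,\Gamma)$ is affinely prime then so is $(X,G)$, which therefore appears in the table. We must exclude row 1, where $X$ is the boundary of real hyperbolic space. The following argument is known; compare \cite{Sp} and \cite[Example 2.6]{FGW}.

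Let $x,y\in X$ be the fixed points of a loxodromic element of $\Gamma$. Its axis projects to a closed geodesic, so the $\Gamma$-translates of the axis form a locally finite family. Hence the orbit $\Gamma(x,y)$ accumulates in $X\times X$ only on the diagonal. In a discrete group, two loxodromic elements which share one fixed point share both. So the union of $\Gamma(x,y)$, $\Gamma(y,x)$ and the diagonal is a closed invariant equivalence relation whose classes have at most two points. The continuous functions which are constant on these classes form a proper nontrivial $\Gamma$-subspace.
\end{proof}

For the Furstenberg boundary itself, Theorem \ref{sub} gives the following.

\begin{cor}
If $r\ge2$, then $(M(G/P_0),\Gamma)$ has exactly $r$ nontrivial affinely prime factors, namely the systems of Theorem \ref{count} restricted to $\Gamma$. Every nontrivial affine factor of $(M(G/P_0),\Gamma)$ maps onto one of them.
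\end{cor}

\begin{proof}
By Theorem \ref{sub} and Lemma \ref{socle}, every nontrivial $\Gamma$-subspace of $C(G/P_0)$ contains a minimal $G$-subspace. Hence the minimal $\Gamma$-subspaces are exactly the minimal $G$-subspaces. Now apply Lemma \ref{dict}.
\end{proof}

\begin{exa}
Let $X=Gr_k(\R^d)$ with $1\le k\le d/2$, and consider the following property: for every non-constant $f\in C(X)$, the constants and the functions $f\circ\gamma$, $\gamma\in SL(d,\Z)$, span a uniformly dense subspace of $C(X)$. This is the linear Stone-Weierstrass property of \cite{FGW}. By Theorem \ref{lattice}, it holds if and only if $d\ge3$ and $k\le2$.
\end{exa}

\end{document}
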